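\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,natbib,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Reg}{\mathrm{Reg}_T}

\begin{document}

\title{Optimal Regret Rates for\\ Reinforcement Learning with Mat\'ern Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider episodic reinforcement learning with horizon $H$, $d_s\ge1$ state coordinates and $d_a\ge1$ action coordinates, when the transition density is bounded in the reproducing kernel Hilbert space of a Mat\'ern kernel of smoothness $\nu$. The smallest attainable regret after $T$ episodes was posed as an open problem at COLT 2024. The target was the kernel bandit rate $T^{(\nu+d)/(2\nu+d)}$, where $d=d_s+d_a$. We show that this target can always be beaten by a power of $T$, and we find the true exponent. We first bound the regret of a sieve Q-learning algorithm in terms of local approximation errors, which the algorithm need not know. This gives regret $H^{5/2}T^{\theta}$ up to logarithms, even for adaptively chosen initial states, where
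\[
\theta=\max\left\{\frac{\nu+d_a}{2\nu+d_a},\ \frac{2\nu+3d_s+2d_a}{4\nu+4d_s+2d_a}\right\}.
\]
We then prove a lower bound with the same exponent. If $d_a\ge2\nu$ the exponent does not depend on $d_s$, and if $d_a<2\nu$ it is below $3/4$ for every $d_s$. The same exponent is minimax for kernel contextual bandits. The proofs rest on sup-norm stability bounds for least squares under arbitrary sequential designs.
\end{abstract}

\section{Introduction}

Many decision problems with continuous states and actions are described by a transition law
\begin{equation}\label{model}
s_{h+1}\sim p_h(\,\cdot\mid s_h,a_h),\qquad h=1,\ldots,H,
\end{equation}
where $s_h\in[0,1]^{d_s}$ is a state, $a_h\in[0,1]^{d_a}$ is an action and $p_h$ is an unknown density. A learner interacts with this Markov decision process (MDP) for $T$ episodes. Its \emph{regret} is the total expected reward lost relative to an optimal policy. In kernel-based reinforcement learning one assumes that each function $p_h(y\mid\cdot)$ has bounded norm in a reproducing kernel Hilbert space (RKHS) on $[0,1]^d$, $d=d_s+d_a$. The leading example is the Mat\'ern kernel of smoothness $\nu>0$, whose RKHS is the Sobolev space of order $\nu+d/2$.

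\citet{Vakili2024} asked for the smallest possible growth rate of the regret in this model, and whether an algorithm can match the lower bound known for kernel bandits. For bandits, which have one state and one step, the optimal regret is $\sqrt{T\gamma_T}$ up to logarithms, where $\gamma_T$ is the maximum information gain \citep{Valko2013,Scarlett2017,MaScarlett2026}. For the Mat\'ern kernel on $[0,1]^d$ this is $T^{\bar\theta}$ with
\[
\bar\theta=\frac{\nu+d}{2\nu+d}.
\]
Approaches to the MDP include (1) optimistic kernel value iteration, whose regret bound is superlinear for rough kernels \citep{Yang2020}; (2) domain partitioning, for which \citet{VO2023} state the exponent $\bar\theta$; (3) local polynomial approximation, which gives the exponent $(\nu+2d)/(2\nu+2d)$ \citep{Maran2024}; and (4) separate sampling for each step, which gives the bandit sample complexity under a further closure assumption \citep{Kayal2025}. These papers all take the $d$-dimensional bandit rate as the benchmark. A recent preprint of \citet{HuSL2026} also addresses minimax regret for Sobolev kernels; we have not been able to compare its statements with ours.

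The benchmark comes from a lower bound in which all $d$ coordinates are actions. In this paper we show that it is not the minimax rate of model (\ref{model}) for any $\nu>0$ and $d_s,d_a\ge1$. Define
\begin{equation}\label{exponents}
\theta_1=\frac34+\frac{d_a-2\nu}{4(2\nu+d_a)},\qquad
\theta_2=\frac34+\frac{d_a-2\nu}{4(2\nu+d_a+2d_s)},\qquad
\theta=\max\{\theta_1,\theta_2\}.
\end{equation}
These are the two fractions in the abstract. We prove that the minimax regret is $T^\theta$ up to logarithmic factors, for every fixed $H\ge2$ (Corollary \ref{cor:minimax}). This settles the dependence on $T$ in Vakili's problem for Mat\'ern kernels. Since $\theta<\bar\theta$, our upper bound is polynomially smaller than any bound of order $\sqrt{T\gamma_T}$. For example, with $\nu=5/2$, $d_s=17$ and $d_a=6$ the exponent falls from $0.911$ to $0.773$.

The reason is as follows. The bandit lower bound hides a single bump, which uses up the whole norm, in one of $\ell^{-d}$ cells of side $\ell$. Such a bump matters little unless its state recurs often. If one state recurs, only the $\ell^{-d_a}$ cells above it need to be searched, and this gives $\theta_1$. If the states are spread out, a hard instance needs a bump above each of $\ell^{-d_s}$ state cubes. The bumps must then share the norm, and this gives $\theta_2$. To exploit this, an algorithm must pay the approximation error of each cell and not the worst case, without knowing which cells are rough.

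Our main tool is the sup-norm analysis of sieve least squares by \citet{CC2013}, which builds on \citet{Huang2003}. For a locally supported sieve they split the error in two. The stochastic part is a martingale sum, and an exponential inequality bounds it at a logarithmic cost. The bias is bounded by the approximation error, because projection onto the sieve is stable in sup norm. We apply this argument cell by cell to the regressions in Q-learning. Their stability bound requires a design density bounded away from zero, which a learner's own trajectory does not supply. We replace that condition with a rule for selecting observations that gives stability for every design.

Several other ingredients have antecedents. The selection rule combines the disjoint-subsequence argument of \citet{RussoVanRoy2013} with the layering of \citet{Auer2002}, which \citet{Takemura2021} used against unknown misspecification. Stages that grow by a factor $1+1/H$ come from tabular Q-learning \citep{Jin2018,ZhangZhouJi2020}. Local polynomial bandit algorithms appear in \citet{LiuWangSingh2021}. Our partitions follow \citet{BirmanSolomjak1967}, and refinement according to arrivals is familiar from contextual bandits \citep{Slivkins2014}.

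Section \ref{sec:general} describes the model and the algorithm and gives a general regret bound. Section \ref{sec:optimal} derives matching upper and lower bounds. Section \ref{sec:bandit} treats contextual bandits, and Section \ref{sec:design} collects the results on sequential designs. The appendices review the sieve and contain all proofs.

\paragraph{Notation:} $\mathcal S=[0,1]^{d_s}$, $\mathcal A=[0,1]^{d_a}$, $\mathcal Z=\mathcal S\times\mathcal A$ and $m=\nu+d/2$. We write $W^m$ for the $L^2$-Sobolev space of order $m$ on $\mathcal Z$ (see Appendix \ref{app:sieve}), $\|\cdot\|$ for the Euclidean norm, and $y_{(1)}$ for the first coordinate of $y$. A dyadic cube of \emph{level} $j$ has side $2^{-j}$, with boundaries assigned so that each level is a partition. The symbols $\lesssim$ and $\asymp$ hide constants depending only on $\nu,d_s,d_a$ and the radius $u$ below. Throughout, $T\ge2$.

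\section{Regret bounds for sieve Q-learning}\label{sec:general}

In episode $t$ the learner fixes a policy $\pi_t$ and visits the pairs $z_h^t=(s_h^t,a_h^t)$, $h=1,\ldots,H$. Given the past, $s_{h+1}^t$ has law $P_h(\cdot\mid z_h^t)$. Write $P_hV(z)=\int V(y)P_h(dy\mid z)$. Let $V_h^\pi$ be the expected sum of the rewards $r_h,\ldots,r_H$ under $\pi$. The optimal values satisfy $Q_h^*=r_h+P_hV_{h+1}^*$, $V_h^*=\max_aQ_h^*(\cdot,a)$ and $V^*_{H+1}=0$. The regret is
\[
\Reg=\sum_{t=1}^T\big(V_1^*-V_1^{\pi_t}\big)(s_1^t).
\]

\begin{assumption}\label{as:reward}
(i) The rewards $r_h:\mathcal Z\to[0,1]$ are known and continuous. (ii) The initial state $s_1^t$ is chosen by an arbitrary rule, which may depend on the MDP and on the earlier episodes.
\end{assumption}

\begin{assumption}\label{as:kernel}
(i) $P_h(dy\mid z)=p_h(y\mid z)\mu(dy)$, where $\mu$ is a known probability measure on $\mathcal S$ and $p_h\ge0$ is jointly measurable. (ii) $\|p_h(y\mid\cdot)\|_{W^m}\le u$ for all $h$ and $y$.
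\end{assumption}

This is the setting of \citet{Vakili2024} for the Mat\'ern kernel, with the reference measure made explicit. The main case is Lebesgue $\mu$. Continuity of the rewards serves only to discretize the actions. Let $\alpha=\min\{\nu,1\}/2$. We fix a finite set $\mathcal A_T$ such that every $a\in\mathcal A$ has an $a'\in\mathcal A_T$ with $\|a-a'\|^\alpha\le1/T$ and $\max_{h,s}|r_h(s,a)-r_h(s,a')|\le1/T$. The size of $\mathcal A_T$ does not enter our bounds.

\subsection{The sieve Q-learning algorithm}

\textbf{Cells.} A \emph{cell} is a dyadic cube of $\mathcal Z$. It lies \emph{above} the dyadic cube of $\mathcal S$ onto which it projects. On a cell $C$, let $\phi_C:C\to\mathbb R^D$ be a basis of the polynomials of degree less than $m$ that is orthonormal for the uniform probability on $C$. Then $1\le\|\phi_C(z)\|\le\kappa$, where $D$ and $\kappa$ do not depend on $C$. Put
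\[
L=D\log_2(1+\kappa^2T^3),\qquad \beta=H+H\sqrt{L+\log(HT^3)}.
\]

A \emph{partition rule} assigns to each state $s$ a dyadic cube $R_h^t(s)\ni s$, taken from a fixed finite collection. For $h=1$ it may depend on the earlier episodes. For $h\ge2$ it is a fixed function $R(s)$. The \emph{active cell} of $z=(s,a)$ is the cell above $R_h^t(s)$ that contains $z$. Episode $t$ \emph{visits} $(h,C)$ if $C$ is the active cell of $z_h^t$.

\textbf{Ranks.} For a finite family $I$ of points of $C$, repetitions allowed, put
\[
\Lambda(I)=T^{-2}\,\mathrm{Id}+\sum_{x\in I}\phi_C(x)\phi_C(x)^\top .
\]
We say that $I$ \emph{covers} $z$ if $\phi_C(z)^\top\Lambda(I)^{-1}\phi_C(z)\le1$. The empty family covers no point. A list $z_1,\ldots,z_n$ is sorted, one point at a time, into initially empty \emph{buckets} $I_1,I_2,\ldots$. The \emph{rank} of $z$ relative to the list is the smallest $\rho$ such that $I_\rho$ does not cover $z$. The point $z_i$ is placed in bucket $\rho_i$, where $\rho_i$ is its rank relative to $z_1,\ldots,z_{i-1}$. Ranks generalize visit counts: if $D=1$ then $\rho_i=i$.

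If $z$ has rank $k+1\ge2$, we use ridge regression on the first $k$ buckets only. Its weights are
\begin{equation}\label{weights}
w_i(z)=\phi_C(z)^\top\Lambda^{-1}\phi_C(z_i),\qquad \Lambda=\sum_{l=1}^k\Lambda(I_l),
\end{equation}
for $z_i\in I_1\cup\dots\cup I_k$, and $w_i(z)=0$ for the other points.

\textbf{Stages.} The visits to $(h,C)$ form a list with ranks $\rho_i$. We cut it into consecutive \emph{stages}. A stage is closed as soon as the sum of $1/\rho_i$ over its points is at least $1/(H+1)$, and the next visit opens a new stage. A stage opened in episode $\tau$ has the \emph{target} $U=V_{h+1}^\tau$, defined below. Its visit in episode $t$ has the \emph{response} $U(s_{h+1}^t)$. The points of a stage also form a list of their own, with separate buckets. Ranks relative to this list are called \emph{stage ranks}.

\textbf{Policy.} At the start of episode $t$, let $z$ have active cell $C$ at step $h$. Let $k+1$ be its rank relative to the open stage of $(h,C)$, with $k=0$ if no stage is open. If $k=0$, set $\widetilde Q_h^t(z)=H$. Otherwise let $Y_i$ be the responses and $w_i$ the weights (\ref{weights}) of that stage, and let $\widetilde Q_h^t(z)$ be
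\[
r_h(z)+\sum_iw_i(z)Y_i+\beta/\sqrt k
\]
truncated to $[0,H]$. Finally, set $V^t_{H+1}=0$ and
\[
Q_1^t=\widetilde Q_1^t,\qquad Q_h^t=\min_{t'\le t}\widetilde Q_h^{t'}\quad(h\ge2),\qquad V_h^t(s)=\max_{a\in\mathcal A_T}Q_h^t(s,a).
\]
The policy $\pi_t$ plays a maximizing action, with ties broken in a fixed order. For $h\ge2$ the functions $V_h^t$ are non-increasing in $t$. The algorithm does not use $u$, and its bonus contains no term for the approximation error.

\subsection{A general upper bound on regret}

For a bounded measurable $g$, let $\Pi_Cg$ be its $L^2(C)$ projection onto the span of $\phi_C$, and let $\zeta_C(g)=\sup_C|g-\Pi_Cg|$. Define the local approximation errors
\[
\zeta_h(C)=\int\zeta_C\big(p_h(y\mid\cdot)\big)\,\mu(dy),\qquad
\zeta_h(R)=\max_{C\text{ above }R}\zeta_h(C).
\]
Let $N_{h,C}$ be the total number of visits to $(h,C)$. The variance and bias terms are
\[
\mathsf V=\max_hE\sum_C\sqrt{N_{h,C}},\qquad
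\mathsf B=E\sum_{t=1}^T\zeta_1\big(R_1^t(s_1^t)\big)+T\max_{h\ge2}\int\zeta_h(R(s))\,\mu(ds).
\]

\begin{theorem}\label{thm:general}
Under Assumptions \ref{as:reward} and \ref{as:kernel}, sieve Q-learning with any partition rule satisfies
\[
E\,\Reg\lesssim H^{5/2}\log^2(HT)\,(\mathsf V+\mathsf B).
\]
\end{theorem}

Two features of this bound matter. First, no covering number of a class of value functions appears, because each target is fixed before its responses are drawn. Second, $\mathsf B$ takes a maximum over actions but only an \emph{average} over states. The improvement on $T^{\bar\theta}$ comes from the second feature.

\section{Optimal regret rates for Mat\'ern kernel MDPs}\label{sec:optimal}

\subsection{Upper bounds on regret}

The squared local errors at each level have a small sum (Lemma \ref{lem:approx}), so few state cubes can be rough. A cube therefore needs refining only if it carries much mass. Put
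\[
j_0=\Big\lceil\frac{\log_2T}{2\nu+d_a+2d_s}\Big\rceil,\qquad
j_1=\Big\lceil\frac{\log_2T}{2\nu+d_a}\Big\rceil,\qquad
n_j=\big\lceil\sqrt T\,2^{j(\nu+d_a/2)}\big\rceil .
\]
We use the following partition rule.
\begin{enumerate}[(a)]
\item $R(s)$ is the largest dyadic cube $R\ni s$ of some level $j\ge j_0$ with $T\mu(R)\le n_j$.
\item $R_1^t(s)$ is the largest dyadic cube containing $s$, of some level $j\ge j_0$, to which fewer than $n_j$ earlier episodes were assigned. Episode $t$ is \emph{assigned} to $R_1^t(s_1^t)$.
\end{enumerate}
Since $n_{j_1}\ge T$, only the levels $j_0,\ldots,j_1$ occur.

\begin{theorem}\label{thm:upper}
Let Assumptions \ref{as:reward} and \ref{as:kernel} hold.

(1) With the rule (a)--(b), $E\,\Reg\lesssim H^{5/2}\log^3(HT)\,T^{\theta}$.

(2) Suppose that $\mu$ is Lebesgue measure and that, given the past, $s_1^t$ has a density bounded by $\bar p_0$. With rule (a) at every step, $E\,\Reg\lesssim\bar p_0H^{5/2}\log^2(HT)\,T^{\theta_2}$.
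\end{theorem}

\begin{remark}
We have $1-\theta_1=\nu/(2\nu+d_a)$ and $1-\theta_2=(\nu+d_s/2)/(2\nu+d+d_s)$. The first exceeds $1-\bar\theta=\nu/(2\nu+d)$. The second is a mediant of $1-\bar\theta$ and $1/2$, so it exceeds $1-\bar\theta$ too. Hence $\theta<\bar\theta$. By (\ref{exponents}), $\theta=\theta_1$ if $d_a\ge2\nu$, and $\theta=\theta_2<3/4$ otherwise. In contrast, $\bar\theta\to1$ as $d_s\to\infty$.
\end{remark}

\subsection{Lower bounds on regret}

Because $\int p_h(y\mid\cdot)\,\mu(dy)=1$, Assumption \ref{as:kernel} forces $u\ge\|1\|_{W^m}=1$. The lower bounds hold for every larger radius.

\begin{theorem}\label{thm:lower}
Let $\mu$ be Lebesgue measure, $u>1$ and $s^\circ\in\mathcal S$. Fix any learner. In each case below there is an MDP that satisfies Assumptions \ref{as:reward} and \ref{as:kernel} and has the stated regret.

(1) If $H\ge2$ and all episodes start at $s^\circ$, then $E\,\Reg\gtrsim T^{\theta_1}$.

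(2) If $H\ge2$ and the initial states are i.i.d.\ uniform, or if $H\ge3$ and all episodes start at $s^\circ$, then $E\,\Reg\gtrsim T^{\theta_2}$.
\end{theorem}

Part (1) is the $d_a$-dimensional bandit bound of \citet{Scarlett2017}, transferred to the transition law. Theorems \ref{thm:upper} and \ref{thm:lower} together give the main result.

\begin{corollary}\label{cor:minimax}
Let $\mu$ be Lebesgue measure, and fix $u>1$ and $H\ge2$. Up to logarithmic factors, the minimax expected regret under Assumptions \ref{as:reward} and \ref{as:kernel} is $T^\theta$. If $H\ge3$ it remains $T^\theta$ when the initial state is fixed. If the initial states are i.i.d.\ uniform it is $T^{\theta_2}$.
\end{corollary}

\begin{remark}
The upper bound is polynomial in $H$, but we do not claim that its power of $H$ or its logarithmic factors are optimal. We also do not treat other kernels or an unknown singular reference measure.
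\end{remark}

\section{Optimal regret rates for kernel contextual bandits}\label{sec:bandit}

In a contextual bandit the learner sees a context $s_t\in\mathcal S$, plays $a_t\in\mathcal A$ and receives a payoff $Y_t\in[0,1]$. Given the past and $(s_t,a_t)$, the payoff has mean $f(s_t,a_t)$, where $f$ is unknown and $\|f\|_{W^m}\le u$. The regret is $\sum_t\{\max_af(s_t,a)-f(s_t,a_t)\}$. The standard guarantees for this model are stated through the information gain of the kernel on all of $\mathcal Z$ \citep{KrauseOng2011,Valko2013}, and give at best the exponent $\bar\theta$.

\begin{corollary}\label{cor:bandit}
Let $u>1$. For arbitrary, possibly adaptive, contexts the minimax expected regret lies between constant multiples of $T^\theta$ and $T^\theta\log^3T$. For i.i.d.\ uniform contexts it lies between constant multiples of $T^{\theta_2}$ and $T^{\theta_2}\log^2T$.
\end{corollary}

With finitely many actions, reductions to regression already give rates governed by $L^2$ error \citep{FosterRakhlin2020}. In agreement with this, setting $d_a=0$ gives $1-\theta_2=m/(2m+d_s)$. The lower bounds use non-adaptive contexts, so adaptivity does not change the exponent. This differs from linear contextual bandits, where it has a cost that is polynomial in the dimension \citep{Jin2026}.

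\section{Useful results on sequential designs}\label{sec:design}

In the three lemmas below, $z_1,\ldots,z_n$ is an arbitrary list of $n\le T$ points in a cell $C$, with ranks $\rho_i$. We write $\|g\|_\infty=\sup_C|g|$.

\subsection{Sup-norm stability without a design density}

\begin{lemma}\label{lem:rank}
Every bucket holds at most $L$ points. Consequently $\sum_i\rho_i^{-1/2}\le2\sqrt{Ln}$ and $\sum_i\rho_i^{-1}\le L(1+\log T)$.
\end{lemma}

\begin{lemma}\label{lem:stable}
If $z$ has rank $k+1\ge2$, then the matrix and weights in (\ref{weights}) satisfy
\[
\phi_C(z)^\top\Lambda^{-1}\phi_C(z)\le1/k,\qquad \sum_i|w_i(z)|\le\sqrt L .
\]
Moreover, for every bounded measurable $g$,
\[
\Big|g(z)-\sum_iw_i(z)g(z_i)\Big|\le(1+\sqrt L)\,\zeta_C(g)+\|g\|_\infty/T .
\]
\end{lemma}

Lemma \ref{lem:stable} takes the place of the stability bound in \citet{Huang2003} and \citet{CC2013}. Discarding the later buckets keeps the sum of absolute weights logarithmic. Whether a point is kept is decided before its response is drawn, so the errors still form a martingale. We bound them with the following result.

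\begin{theorem}[\citealp{APS2011}, Theorem 1]\label{thm:aps}
Let $(\mathcal F_t)$ be a filtration. Let $x_t\in\mathbb R^D$ be $\mathcal F_{t-1}$-measurable, and let $\varepsilon_t$ be $\mathcal F_t$-measurable and $\sigma$-sub-Gaussian given $\mathcal F_{t-1}$. For $\lambda>0$ put $M_t=\sum_{i\le t}x_i\varepsilon_i$ and $\Lambda_t=\lambda\,\mathrm{Id}+\sum_{i\le t}x_ix_i^\top$. Then with probability at least $1-\delta$, for all $t$,
\[
M_t^\top\Lambda_t^{-1}M_t\le\sigma^2\big\{\log\det(\Lambda_t/\lambda)+2\log(1/\delta)\big\}.
\]
\end{theorem}

\subsection{Growth of empirical norms}

The next lemma shows that a stage adds at most a fraction $1/H$ to the empirical mass of every non-negative smooth function. It controls the cost of keeping a target fixed during a stage.

\begin{lemma}\label{lem:stage}
The list has at most $J=1+(H+1)L(1+\log T)$ stages. If $z_{i_0+1},\ldots,z_{i_1}$ is a stage, closed or not, then for every bounded measurable $g\ge0$,
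\[
\sum_{i_0<i\le i_1}g(z_i)\le\frac1H\sum_{i\le i_0}g(z_i)+n\,\zeta_C(g)+2\|g\|_\infty .
\]
\end{lemma}

\appendix

\section{Brief review of Sobolev spaces and polynomial sieves}\label{app:sieve}

\paragraph{Sobolev spaces} For integer $m$ let $|g|_{m,C}^2=\sum_{|\gamma|=m}\int_C|\partial^\gamma g|^2$. Otherwise let
\[
|g|_{m,C}^2=\sum_{|\gamma|=\lfloor m\rfloor}\int_C\int_C\frac{|\partial^\gamma g(x)-\partial^\gamma g(x')|^2}{\|x-x'\|^{d+2(m-\lfloor m\rfloor)}}\,dx\,dx'.
\]
Put $\|g\|_{W^m}^2=\sum_{|\gamma|<m}\int_{\mathcal Z}|\partial^\gamma g|^2+|g|^2_{m,\mathcal Z}$. The Mat\'ern RKHS on $\mathcal Z$ is $W^m$ with an equivalent norm \citep[see, e.g.,][]{Kanagawa2018}. Since $m-d/2=\nu>\alpha$, the space $W^m$ embeds in the H\"older space of order $\alpha$. Under Assumption \ref{as:kernel} we therefore have $p_h\le\bar p$ for a constant $\bar p\lesssim1$, and
\begin{equation}\label{holder}
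|P_hV(z)-P_hV(z')|\lesssim\sup|V|\,\|z-z'\|^\alpha .
\end{equation}

\paragraph{Polynomial sieves} By Bessel's inequality, $\Pi_Cg=\phi_C^\top\vartheta$ with $\|\vartheta\|\le\sup_C|g|$. The Bramble--Hilbert lemma, valid for integer and fractional $m$ \citep{DupontScott1980}, states that $\inf_q\|g-q\|_{W^m}\lesssim|g|_{m,\mathcal Z}$, where $q$ ranges over the polynomials of degree less than $m$. The map $g\mapsto g-\Pi_{\mathcal Z}g$ annihilates these polynomials and is bounded from $W^m$ to the sup norm. Hence $\zeta_{\mathcal Z}(g)\lesssim|g|_{m,\mathcal Z}$. Rescaling to a cell of level $j$ gives $\zeta_C(g)\lesssim2^{-j\nu}|g|_{m,C}$. The squared seminorms of disjoint cells sum to at most $|g|_{m,\mathcal Z}^2$, so
\begin{equation}\label{bs}
\sum_{C\text{ of level }j}\zeta_C(g)^2\lesssim2^{-2j\nu}\|g\|_{W^m}^2 .
\end{equation}

\section{Proofs of main results}

\subsection{Proofs for Section \ref{sec:general}}

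\begin{proof}[Proof of Theorem \ref{thm:general}]
By (\ref{holder}) and backward induction, restricting the actions to $\mathcal A_T$ lowers the optimal value by $O(H^2/T)$. This adds $O(H^2)$ to the regret. From now on $V^*$ and $Q^*$ refer to the restricted MDP.

Put $\xi_h^t(s)=2H\sqrt L\,\zeta_h(R_h^t(s))$. For $h\ge2$ this does not depend on $t$, and we write $\xi_h$. Let $\eta=\bar p\max_{h\ge2}\int\xi_h\,d\mu$, with $\eta=0$ if $H=1$. Since $p_h\le\bar p$, we have $P_h\xi_{h+1}\le\eta$ for $h<H$, and
\begin{equation}\label{xi}
T\eta+\max_hE\sum_t\xi_h^t(s_h^t)\lesssim H\sqrt L\,\mathsf B .
\end{equation}
Let $\mathcal E$ be the event of Lemma \ref{lem:conf}, so that $\mathbb P(\mathcal E^c)\le1/T$.

\textbf{Approximate optimism:} We claim that on $\mathcal E$, for all $t$, $h$ and $s$,
\begin{equation}\label{optimism}
V_h^t(s)\ge V_h^*(s)-\xi_h^t(s)-(H-h)\eta .
\end{equation}
We use backward induction on $h$, for all $t$ at once. Any target at step $h$ has the form $U=V_{h+1}^\tau$ and satisfies
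\begin{equation}\label{target}
P_hU\ge P_hV_{h+1}^*-(H-h)\eta .
\end{equation}
This is trivial for $h=H$. For $h<H$ it follows from (\ref{optimism}) at step $h+1$ and $P_h\xi_{h+1}\le\eta$. Lemma \ref{lem:conf} and $Q_h^*\le H$ now give
\[
\widetilde Q_h^t(s,a)\ge Q_h^*(s,a)-\xi_h^t(s)-(H-h)\eta .
\]
For $h\ge2$ the right side does not depend on $t$, so the bound also holds for $Q_h^t$. Maximizing over $a$ proves (\ref{optimism}). The same argument shows that (\ref{target}) holds with $U=V_{h+1}^\tau$ for every $\tau\le T$.

\textbf{Control of the fixed targets:} Let $U_h^t$ be the target of the stage to which the visit $z_h^t$ belongs. Fix a visited pair $(h,C)$. Let $U_1\ge\dots\ge U_b$ be the targets of its stages, and put $U_{b+1}=V_{h+1}^T$. If episode $t$ belongs to stage $l$, monotonicity gives
\[
U_l\ge V_{h+1}^t\ge U_{l+1}.
\]
Apply Lemma \ref{lem:stage} to stage $l$ and $g=p_h(y\mid\cdot)$. Multiply by $(U_l-U_{l+1})(y)\ge0$, integrate against $\mu$, and sum over $l$. Since $\sum_l(U_l-U_{l+1})\le H$ pointwise,
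\begin{align*}
\sum_{t\text{ visits }(h,C)}P_h(U_h^t-V_{h+1}^t)(z_h^t)
&\le\sum_l\ \sum_{t\text{ in stage }l}P_h(U_l-U_{l+1})(z_h^t)\\
&\le\frac1H\sum_l\ \sum_{t\text{ in stages }<l}P_h(U_l-U_{l+1})(z_h^t)\\
&\qquad+HN_{h,C}\,\zeta_h(C)+2H\bar p .
\end{align*}
For $t$ in stage $l'$, the sum of $U_l-U_{l+1}$ over $l>l'$ equals $U_{l'+1}-V_{h+1}^T$, which is at most $V_{h+1}^t-V_{h+1}^T$. Define
\[
\delta_h^t=(V_h^t-V_h^{\pi_t})(s_h^t),\qquad
\bar\delta_{h+1}^t=P_h(V_{h+1}^t-V_{h+1}^{\pi_t})(z_h^t).
\]
On $\mathcal E$, inequality (\ref{target}) with $U=V_{h+1}^T$ and the bound $V^*_{h+1}\ge V_{h+1}^{\pi_t}$ give $P_h(V_{h+1}^t-V_{h+1}^T)(z_h^t)\le\bar\delta_{h+1}^t+H\eta$. Summing over the visited cells, we obtain on $\mathcal E$
\begin{equation}\label{lag}
\sum_tP_h(U_h^t-V_{h+1}^t)(z_h^t)\le\frac1H\sum_t\bar\delta_{h+1}^t+T\eta+\sum_t\xi_h^t(s_h^t)+2H\bar p\sum_C\sqrt{N_{h,C}} .
\end{equation}

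\textbf{Recursion over steps:} Let $\varrho_h^t$ be the stage rank of $z_h^t$. On $\mathcal E$,
\[
V_h^t(s_h^t)\le\widetilde Q_h^t(z_h^t)\le r_h(z_h^t)+P_hU_h^t(z_h^t)+3\beta/\sqrt{\varrho_h^t}+\xi_h^t(s_h^t).
\]
If $\varrho_h^t=1$ this holds because $H\le\beta$. If $\varrho_h^t=k+1\ge2$ it follows from Lemma \ref{lem:conf} and $2/\sqrt k\le3/\sqrt{k+1}$. Truncation at zero does no harm, since the right side is non-negative.

Apply Lemma \ref{lem:rank} to each of the at most $J$ stages of a cell, and then the Cauchy--Schwarz inequality. This gives
\[
\sum_t(\varrho_h^t)^{-1/2}\le2\sqrt{LJ}\sum_C\sqrt{N_{h,C}} .
\]
Now subtract $V_h^{\pi_t}(s_h^t)=r_h(z_h^t)+P_hV_{h+1}^{\pi_t}(z_h^t)$, sum over $t$, and use (\ref{lag}). On $\mathcal E$ we find
\[
\sum_t\delta_h^t\le\Big(1+\frac1H\Big)\sum_t\bar\delta_{h+1}^t+T\eta+2\sum_t\xi_h^t(s_h^t)+\big(6\beta\sqrt{LJ}+2H\bar p\big)\sum_C\sqrt{N_{h,C}} .
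\]
Off $\mathcal E$ this inequality holds after adding $3HT$ to the right side.

The functions $V_{h+1}^t$ and $V_{h+1}^{\pi_t}$ are determined before episode $t$, so $E\bar\delta_{h+1}^t=E\delta_{h+1}^t$. Put $\Delta_h=E\sum_t\delta_h^t$. By (\ref{xi}),
\[
\Delta_h\le(1+1/H)\Delta_{h+1}+G,\qquad
0\le G\lesssim\beta\sqrt{LJ}\,\mathsf V+H\sqrt L\,\mathsf B+H .
\]
As $\Delta_{H+1}=0$, it follows that $\Delta_1\le eHG$. Finally, (\ref{optimism}) at $h=1$ gives
\[
E\,\Reg\le\Delta_1+E\sum_t\xi_1^t(s_1^t)+HT\eta+O(H^2).
\]
The theorem follows from (\ref{xi}), $\mathsf V\ge1$ and $\beta\sqrt{LJ}\lesssim H^{3/2}\log^2(HT)$.
\end{proof}

\subsection{Proofs for Section \ref{sec:optimal}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix a step $h$. Under rule (a), call the cubes $R(s)$ \emph{used}, and put $x_R=T\mu(R)$ for every dyadic cube $R$. The used cubes partition $\mathcal S$. Under rule (b), let $x_R$ be the number of episodes assigned to $R$, and call $R$ used if $x_R>0$. In both cases the $x_R$ of any one level sum to at most $T$, and a used cube of level $j$ has $x_R\le n_j$.

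We first count the used cubes of level $j$. If $j>j_0$, the parent $R'$ of a used cube has $x_{R'}\ge n_{j-1}$. So there are at most $2^{d_s}T/n_{j-1}\lesssim T/n_j$ of them. At level $j_0$ there are at most $2^{j_0d_s}$, and the definition of $j_0$ gives
\begin{equation}\label{j0}
T\le n_{j_0}2^{j_0d_s}\lesssim T .
\end{equation}
Thus at every level there are $O(T/n_j)$ used cubes, each with $2^{jd_a}$ cells above it.

Put $\psi_j=T^{3/4}2^{j(d_a-2\nu)/4}$. The Cauchy--Schwarz inequality and Lemma \ref{lem:approx} give
\begin{align*}
\sum_{C\text{ of level }j}\sqrt{N_{h,C}}&\lesssim\big(2^{jd_a}T/n_j\big)^{1/2}\,T^{1/2}\lesssim\psi_j,\\
\sum_{R\text{ used, of level }j}x_R\,\zeta_h(R)&\lesssim(n_jT)^{1/2}\,2^{-j\nu}\lesssim\psi_j .
\end{align*}
Summed over $j$, the second left side is $T\int\zeta_h(R(s))\mu(ds)$ under rule (a) and $\sum_t\zeta_1(R_1^t(s_1^t))$ under rule (b). Hence $\mathsf V+\mathsf B\lesssim\sum_{j=j_0}^{j_1}\psi_j$.

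The sequence $\psi_j$ is monotone, and (\ref{exponents}) gives $\psi_{j_0}\asymp T^{\theta_2}$ and $\psi_{j_1}\asymp T^{\theta_1}$. The sum is therefore $O(T^\theta\log T)$, and Theorem \ref{thm:general} proves part (1).

In part (2), the first inequality in (\ref{j0}) shows that rule (a) uses level $j_0$ only. Also $E\sum_t\zeta_1(R(s_1^t))\le\bar p_0T\int\zeta_1(R(s))\,ds$ and $\bar p_0\ge1$. Hence $\mathsf V+\mathsf B\lesssim\bar p_0\psi_{j_0}\lesssim\bar p_0T^{\theta_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $h^\circ=2$ in the second case of part (2), and $h^\circ=1$ otherwise. All rewards are zero except $r_{h^\circ+1}(s,a)=s_{(1)}$. All transition densities equal $1$ except
\[
p_{h^\circ}(y\mid z)=1+g(z)(2y_{(1)}-1),\qquad 0\le g\le1/2 .
\]
Assumption \ref{as:kernel} holds if $\|g\|_{W^m}\le u-1$. Write $(s_t,a_t)$ for the pair at step $h^\circ$ of episode $t$. The next state has $E[y_{(1)}\mid z]=1/2+g(z)/6$, so
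\[
E\,\Reg=\frac16\sum_tE\big[\max_ag(s_t,a)-g(s_t,a_t)\big].
\]
In part (1), $s_t=s^\circ$. In part (2), $s_t$ is uniform and independent of all earlier observations.

\textbf{The family of instances:} For an integer $M\ge2$, cut $\mathcal A$ into $K=M^{d_a}\ge2$ cubes $A_k$ of side $1/M$. In part (1), let $N=1$ and let $S_1$ be the cube of side $1/M$ centered at $s^\circ$. In part (2), cut $\mathcal S$ into $N=M^{d_s}$ cubes $S_i$ of side $1/M$. Let $z_{ik}$ be the center of $S_i\times A_k$.

Fix a smooth $\chi:\mathbb R^d\to[0,1]$ that is supported in $(-\frac12,\frac12)^d$ and equals $1$ on $[-\frac14,\frac14]^d$. For $\mathbf k\in\{1,\ldots,K\}^N$ put
\[
g_{\mathbf k}(z)=\epsilon\sum_{i=1}^N\chi\big(M(z-z_{ik_i})\big),\qquad \epsilon=c_0M^{-\nu}N^{-1/2}.
\]
The bumps have disjoint supports. So for each integer $0\le l\le\lceil m\rceil$, the Sobolev norm of order $l$ of $g_{\mathbf k}$ on $\mathbb R^d$ is $O(\epsilon\sqrt N M^{l-d/2})$. Interpolating between $l=0$ and $l=\lceil m\rceil$ gives $\|g_{\mathbf k}\|_{W^m}\lesssim c_0$. Choose $c_0\le1/2$ so that this norm is at most $u-1$.

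Take $M=\lceil T^{1/(2\nu+d_a)}\rceil$ in part (1) and $M=\lceil T^{1/(2\nu+d_a+2d_s)}\rceil$ in part (2). In both cases $T\le N^2M^{2\nu+d_a}$, and so
\begin{equation}\label{budget}
\epsilon^2T\le NK/4 .
\end{equation}

\textbf{The testing bound:} We argue as in \citet{ACFS2002}. Fix $i$. Let $\mathbb P_{\mathbf k}$ be the law of the interaction under $g_{\mathbf k}$. Let $\mathbb P_{-i}$ be its law when the $i$th bump is removed; this law does not depend on $k_i$. Let $T_{ik}$ count the episodes with $(s_t,a_t)\in S_i\times A_k$. Since $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$, the chain rule for relative entropy gives
\[
\mathrm{KL}(\mathbb P_{-i}\,\|\,\mathbb P_{\mathbf k})\le\tfrac13\epsilon^2E_{-i}T_{ik_i},
\qquad\text{and}\qquad \sum_kE_{-i}T_{ik}=T/N .
\]
Let $S_i^\circ$ be the cube concentric with $S_i$ and of half its side. Conditioning on $s_t\in S_i^\circ$ does not change the law of the earlier observations. By Pinsker's inequality,
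\[
\mathbb P_{\mathbf k}(a_t\in A_{k_i}\mid s_t\in S_i^\circ)\le\mathbb P_{-i}(a_t\in A_{k_i}\mid s_t\in S_i^\circ)+\big(\epsilon^2E_{-i}T_{ik_i}/6\big)^{1/2}.
\]
By Jensen's inequality and (\ref{budget}), the average of the right side over $k_i$ is at most $1/K+24^{-1/2}\le3/4$.

If $s_t\in S_i^\circ$ and $a_t\notin A_{k_i}$, then $\max_ag_{\mathbf k}(s_t,a)-g_{\mathbf k}(s_t,a_t)=\epsilon$. Moreover $\sum_i\mathbb P(s_t\in S_i^\circ)\ge2^{-d_s}$. The average of $E\,\Reg$ over $\mathbf k$ is therefore at least $2^{-d_s}\epsilon T/24$. Finally, $\epsilon T\asymp T^{\theta_1}$ in part (1) and $\epsilon T\asymp T^{\theta_2}$ in part (2).
\end{proof}

\subsection{Proofs for Section \ref{sec:bandit}}

\begin{proof}[Proof of Corollary \ref{cor:bandit}]
For the upper bounds we simulate an MDP with $H=2$ and Lebesgue $\mu$. Its rewards are $r_1=0$ and $r_2(s,a)=s_{(1)}$, its initial state is the context, and $p_2=1$. After observing $Y_t$, draw the second state from the density $1+(2Y_t-1)(2y_{(1)}-1)$. Given the past and $z=(s_t,a_t)$, this state has density
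\[
p_1(y\mid z)=1+(2f(z)-1)(2y_{(1)}-1),
\]
whose $W^m$ norm in $z$ is at most $2+2u$. The expected reward of the episode is $(1+f(z))/3$. The bandit regret is thus three times the MDP regret, and Theorem \ref{thm:upper} applies.

For the lower bounds, take the instances in the proof of Theorem \ref{thm:lower} with $H=2$ and $h^\circ=1$. From the second state $y$, generate a Bernoulli payoff with mean $y_{(1)}$. This simulates a contextual bandit with $f=1/2+g_{\mathbf k}/6$, for which $\|f\|_{W^m}\le u$. Any bandit algorithm then yields an MDP learner with the same expected regret, and Theorem \ref{thm:lower} applies.
\end{proof}

\subsection{Proofs for Section \ref{sec:design}}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
A point joins a bucket $I$ only if $I$ does not cover it. By the matrix determinant lemma, each addition more than doubles $\det\Lambda(I)$. Hence
\[
2^{|I|}\le\det\big(T^2\Lambda(I)\big)\le(1+\kappa^2T^3)^D=2^L .
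\]
It follows that the $i$th smallest rank is at least $i/L$. Summing $(L/i)^{1/2}$ and $L/i$ over $i\le n$ gives the other two bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
Write $x=\phi_C(z)$ and $x_i=\phi_C(z_i)$. A bucket $I_l$ covers $z$ exactly when $xx^\top\preceq\Lambda(I_l)$. Summing over $l\le k$ gives $kxx^\top\preceq\Lambda$, that is, $x^\top\Lambda^{-1}x\le1/k$.

The sum of $x_ix_i^\top$ over the first $k$ buckets is $\Lambda-kT^{-2}\mathrm{Id}$. Hence $\sum_iw_i^2\le x^\top\Lambda^{-1}x\le1/k$. At most $kL$ weights are non-zero, so $\sum_i|w_i|\le\sqrt L$.

Let $\Pi_Cg=\phi_C^\top\vartheta$. Since $\Lambda\succeq kT^{-2}\mathrm{Id}$,
\[
\Big|x^\top\vartheta-\sum_iw_ix_i^\top\vartheta\Big|=kT^{-2}|x^\top\Lambda^{-1}\vartheta|
\le kT^{-2}\,k^{-1/2}\,(kT^{-2})^{-1/2}\|\vartheta\|\le\|g\|_\infty/T .
\]
The remainder $g-\Pi_Cg$ contributes at most $(1+\sum_i|w_i|)\,\zeta_C(g)$.
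\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stage}]
Each closed stage contributes at least $1/(H+1)$ to $\sum_i1/\rho_i$. Lemma \ref{lem:rank} therefore bounds the number of stages by $J$.

Let $q=\Pi_Cg=\phi_C^\top\vartheta$ and $F_i=\|\vartheta\|+\sum_{l\le i}|q(z_l)|$. If a bucket $I$ covers $z_i$, then $q(z_i)^2\le\vartheta^\top\Lambda(I)\vartheta$, and so
\[
|q(z_i)|\le\|\vartheta\|/T+\sum_{x\in I}|q(x)| .
\]
On its arrival, $z_i$ is covered by $\rho_i-1\le T$ disjoint buckets of earlier points. Summing over them gives $(\rho_i-1)|q(z_i)|\le F_{i-1}$. If $\rho_i\ge2$, this implies $F_i\le(1-1/\rho_i)^{-1}F_{i-1}$.

The stage was not closed before its last point, so $\sum_{i_0<i<i_1}1/\rho_i<1/(H+1)$. In particular these ranks are at least $2$, and
\[
F_{i_1-1}\le\Big(1-\sum_{i_0<i<i_1}\rho_i^{-1}\Big)^{-1}F_{i_0}\le(1+1/H)F_{i_0}.
\]
Thus $\sum_{i_0<i<i_1}|q(z_i)|\le F_{i_0}/H$. Because $g\ge0$, we have $\big|g-|q|\big|\le\zeta_C(g)$ on $C$. Replace $|q|$ by $g$ on both sides, at a total cost of at most $n\zeta_C(g)$. The claim follows from $\|\vartheta\|\le\|g\|_\infty$ and $g(z_{i_1})\le\|g\|_\infty$.
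\end{proof}

\section{Supplementary lemmas and their proofs}

\begin{lemma}\label{lem:approx}
Under Assumption \ref{as:kernel}, the dyadic cubes $R\subset\mathcal S$ of level $j$ satisfy $\sum_R\zeta_h(R)^2\lesssim2^{-2j\nu}$. Moreover $\zeta_C(P_hU)\le H\zeta_h(C)$ for every measurable $U:\mathcal S\to[0,H]$.
\end{lemma}

\begin{proof}
By Jensen's inequality and (\ref{bs}), with $C$ ranging over the cells of level $j$,
\[
\sum_R\zeta_h(R)^2\le\sum_C\zeta_h(C)^2\le\int\sum_C\zeta_C\big(p_h(y\mid\cdot)\big)^2\mu(dy)\lesssim2^{-2j\nu}.
\]
For the second claim, Fubini's theorem gives
\[
(\mathrm{Id}-\Pi_C)P_hU=\int U(y)\,(\mathrm{Id}-\Pi_C)\,p_h(y\mid\cdot)\,\mu(dy).
\]
Take suprema over $C$.
\end{proof}

\begin{lemma}\label{lem:conf}
Under Assumptions \ref{as:reward} and \ref{as:kernel} there is an event $\mathcal E$ with $\mathbb P(\mathcal E)\ge1-1/T$ on which the following holds for all $t$, $h$ and $z$. Suppose that, at the start of episode $t$, the point $z$ has active cell $C$ and rank $k+1\ge2$ relative to the open stage of $(h,C)$. If that stage has target $U$, then
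\[
\Big|\sum_iw_i(z)Y_i-P_hU(z)\Big|\le\beta/\sqrt k+2H\sqrt L\,\zeta_h(C).
\]
\end{lemma}

\begin{proof}
Fix $h\le H$ and $\tau,k\le T$. Let $\mathcal F_{t-1}$ be generated by everything up to and including the choice of $a_h^t$. For $t\ge\tau$ put
\[
\varepsilon_t=V_{h+1}^\tau(s_{h+1}^t)-P_hV_{h+1}^\tau(z_h^t),
\]
and put $\varepsilon_t=0$ for $t<\tau$. Set $x_t=\phi_C(z_h^t)$ if episode $\tau$ opened a stage of some pair $(h,C)$ and $z_h^t$ belongs to that stage with stage rank at most $k$. Set $x_t=0$ otherwise.

Then $x_t$ is $\mathcal F_{t-1}$-measurable. Given $\mathcal F_{t-1}$, the variable $\varepsilon_t$ is centered and lies in an interval of length $H$, so it is $H/2$-sub-Gaussian. Apply Theorem \ref{thm:aps} with $\lambda=kT^{-2}$ and $\delta=1/(HT^3)$, and note that $\log\det(\Lambda_t/\lambda)\le L$. A union bound over the $HT^2$ triples $(h,\tau,k)$ gives an event $\mathcal E$ of probability at least $1-1/T$ on which
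\[
M_t^\top\Lambda_t^{-1}M_t\le H^2\{L+\log(HT^3)\}=(\beta-H)^2
\]
for all triples and all $t$.

In the situation of the lemma, let $\tau$ be the episode that opened the stage. Then $\Lambda_{t-1}$ is the matrix $\Lambda$ in (\ref{weights}). By the Cauchy--Schwarz inequality and Lemma \ref{lem:stable},
\[
\Big|\sum_iw_i(z)\{Y_i-P_hU(z_i)\}\Big|=|\phi_C(z)^\top\Lambda^{-1}M_{t-1}|\le(\beta-H)/\sqrt k .
\]
Lemmas \ref{lem:stable} and \ref{lem:approx}, applied to $g=P_hU$, give
\[
\Big|\sum_iw_i(z)P_hU(z_i)-P_hU(z)\Big|\le(1+\sqrt L)H\zeta_h(C)+H/T .
\]
Add the two bounds, and use $L\ge1$ and $1/T\le1/\sqrt k$.
\end{proof}

\end{document}
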